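# Exact low-density theory of ferromagnetism in the spinor Bose gas with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact low-density pressure of the three-dimensional two-component Bose gas with Rashba spin-orbit coupling, restricted to a low-energy momentum shell. The interaction may have arbitrary strength, and the result follows from matching upper and lower bounds. In this limit ferromagnetism requires a finite attraction $\tilde g_\perp$ between opposite spins. When the repulsion $\tilde g_\parallel$ between equal spins is strong, the threshold is $|\tilde g_\perp|\sim2\tilde g_\parallel/\ln\tilde g_\parallel$, and above it there is a ferromagnet without a condensate. In an explicit range of couplings we prove that the transition is continuous and obtain its critical temperature and amplitude. At low temperatures the magnetization vanishes again.

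## I. Introduction

Laser-induced gauge fields can couple the pseudo-spin of ultracold bosons to their momentum [1]. For a coupling of Rashba type the lowest single-particle states form a ring, and the ideal gas does not condense at any finite temperature [2]. Interactions then decide which order appears. The mean-field ground state is either a magnetized plane wave or a non-magnetic stripe [3].

Riedl, Drukier, Zalom and Kopietz [4] treated an attraction between opposite spins in the translationally invariant Hartree-Fock approximation. For arbitrarily weak attraction they found a continuous transition to an uncondensed ferromagnet, followed by a ferromagnetic condensate. Related magnetic phases were obtained in Refs. [5,6], also in mean-field theory. For isotropic interactions, and assuming a plane-wave condensate, Ozawa and Baym [7] found a first-order condensation transition.

Renormalization of the interaction points in another direction. Gopalakrishnan, Lamacraft and Goldbart [8] and Ozawa and Baym [9] showed that the scattering of opposite momenta vanishes logarithmically at low energy. They concluded that the dilute ground state is striped. To our knowledge, the competition between these tendencies at finite temperature has not been decided by a controlled calculation.

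In this work we decide it for the momentum-shell model of Ref. [8] with the interaction of Ref. [4]. We prove a variational formula for the low-density pressure, with no assumption on the state or on the size of the couplings. It shows that the critical temperature of Ref. [4] is exact in a range of strong couplings, although the amplitude of the magnetization is different. It also shows that there is a Stoner-type threshold, and that the ferromagnet disappears again on cooling.

The small parameter is the inverse number of patches on the ring, as in Brazovskii's theory [10] and in Shankar's treatment of Fermi liquids [11]. The proof borrows the cell method of Ref. [12] and the comparison with the ideal gas through relative entropy [13].

## II. Spin-orbit coupled bosons in a momentum shell

Measured from its minimum, the lower helicity branch has the dispersion $\epsilon_{\mathbf k}=[(|\mathbf k_\perp|-k_0)^2+k_z^2]/2m$. Its spinor is $(1,e^{i\varphi_{\mathbf k}})/\sqrt2$, where $\varphi_{\mathbf k}$ is the polar angle of $\mathbf k_\perp$. In a periodic cube of volume $V$ we retain the modes with $\epsilon_{\mathbf k}\le E_\Lambda<\epsilon_0=k_0^2/2m$, so that

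$$
\begin{pmatrix}\psi_\uparrow(\mathbf x)\\ \psi_\downarrow(\mathbf x)\end{pmatrix}
=\frac1{\sqrt{2V}}\sum_{\epsilon_{\mathbf k}\le E_\Lambda}\begin{pmatrix}1\\ e^{i\varphi_{\mathbf k}}\end{pmatrix}e^{i\mathbf k\cdot\mathbf x}a_{\mathbf k}.\tag{2.1}
$$

With $\rho_\uparrow=\psi_\uparrow^\dagger\psi_\uparrow$, $\rho_\downarrow=\psi_\downarrow^\dagger\psi_\downarrow$ and a transverse field $h$, the Hamiltonian is

$$
\begin{aligned}
\mathcal H&=\sum_{\mathbf k}(\epsilon_{\mathbf k}-h\cos\varphi_{\mathbf k})a^\dagger_{\mathbf k}a_{\mathbf k}+\mathcal H_{\rm int},\\
\mathcal H_{\rm int}&=\frac12\int d^3x\,:\!g_\parallel(\rho_\uparrow^2+\rho_\downarrow^2)+2g_\perp\rho_\uparrow\rho_\downarrow\!:.
\end{aligned}\tag{2.2}
$$

The constants $g_\parallel$ and $g_\perp$ are effective low-energy couplings. All scattering processes within the shell are kept.

The density of states in the shell is the constant $\nu_0=mk_0/2\pi$. We define $\tilde g_{\parallel,\perp}=\nu_0g_{\parallel,\perp}$ and assume only the stability conditions

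$$
\tilde g_\parallel>0,\qquad D\equiv\tilde g_\parallel+\tilde g_\perp>0.\tag{2.3}
$$

For two bosons at relative angle $\varphi$, the direct and exchange amplitudes add up to $f(\varphi)/\nu_0$, where

$$
f(\varphi)=U-J\cos\varphi>0,\qquad U=\tilde g_\parallel+\tilde g_\perp/2,\qquad J=-\tilde g_\perp/2.\tag{2.4}
$$

In particular $f(0)=U-J=D$.

We use units $T=2m=1$. The ring then has radius $R=\sqrt{\epsilon_0/T}$, the density of states is $\nu_0=R/4\pi$, and the cutoff is $\kappa=E_\Lambda/T$. We study the dimensionless pressure

$$
p(\mu,h)=\frac1{\nu_0V}\ln{\rm Tr}\,e^{-(\mathcal H-\mu\mathcal N)}.\tag{2.5}
$$

The *low-density limit* means $V\to\infty$, then $R\to\infty$, then $\kappa\to\infty$, at fixed $\tilde g_\parallel$, $\tilde g_\perp$, $\mu$ and $h$. It describes temperatures $T\ll E_\Lambda\ll\epsilon_0$ and densities $\rho$ of order $\nu_0T\ll k_0^3$.

## III. Exact theory for transverse ferromagnetism

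### A. Variational formula for the pressure

Let $\sigma$ be a finite positive measure on the circle. It represents the angular distribution of the bosons in units of $\nu_0T$. We write its absolutely continuous part as $n(\varphi)d\varphi/2\pi$, call its atoms condensates, and denote angular averages by $\langle\cdots\rangle$.

The free energy of ideal bosons with a constant density of states is the convex, decreasing function

$$
\Phi(n)=\sup_{\lambda>0}\left[-\lambda n-{\rm Li}_2(e^{-\lambda})\right]={\rm Li}_2(e^{-n})-\frac{\pi^2}6.\tag{3.1}
$$

Let $f_*$ agree with $f$ except at two angles,

$$
f_*(0)=f(0)/2,\qquad f_*(\pi)=0,\tag{3.2}
$$

and define

$$
\mathcal F[\sigma]=\langle\Phi(n)\rangle+\frac12\iint f_*(\varphi-\varphi')\,d\sigma\,d\sigma'-\int(\mu+h\cos\varphi)\,d\sigma.\tag{3.3}
$$

Our central result is the following.

*For all couplings satisfying (2.3), and for all $\mu$ and $h$, the upper and lower low-density limits of the pressure coincide, and*

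$$
\lim p(\mu,h)=-\min_\sigma\mathcal F[\sigma].\tag{3.4}
$$

One inequality is proved in Appendix A and the other in Appendices B and C. The first value in (3.2) expresses the absence of exchange within a condensate. The second is the suppression found in Refs. [8,9].

Put $\bar\rho=\int d\sigma$ and $W=\int e^{i\varphi}d\sigma$, and let $n_i$ be the weights of the atoms. The interaction term in (3.3) equals

$$
\frac U2\bar\rho^2-\frac J2|W|^2-\frac D4\sum_in_i^2-(U+J)\sum_{\{i,i'\}}n_in_{i'},\tag{3.5}
$$

where the last sum runs over antipodal pairs.

As in Ref. [4], the magnetization $M$ is half the transverse spin density. Since $p$ is convex, all limit points of $(\rho,2M)/\nu_0T$ lie in the convex hull of the values $(\bar\rho,{\rm Re}\,W)$ of the minimizers. We define the spontaneous magnetization by taking $h\to0^+$ last. Then $2M/\nu_0T$ is the largest $|W|$ among the minimizers at $h=0$. If this vanishes, convexity gives $M/\nu_0T\to0$ also when $h\to0^+$ is taken directly after $V\to\infty$.

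### B. Elimination of the condensate

From now on $h=0$ and $\tilde g_\perp<0$, so that $0<J<U$. Let $\sigma$ be a minimizer, rotated so that $W\ge0$. Since $\Phi'(n)=\ln(1-e^{-n})$ diverges at $n=0$, variation of $n$ gives

$$
n=-\ln(1-e^{-\lambda}),\qquad\lambda(\varphi)=A-B\cos\varphi,\tag{3.6}
$$

with $A=U\bar\rho-\mu$ and $B=JW$. Thus $\lambda>0$, except possibly at $\varphi=0$. Reducing a singular continuous part of $\sigma$ would therefore lower $\mathcal F$, so there is none.

Write $r=\langle n\rangle$ and $w=|\langle ne^{i\varphi}\rangle|\le r$. Partial integration yields

$$
w=B\left\langle\frac{\sin^2\varphi}{e^\lambda-1}\right\rangle\le B\left\langle\frac{\sin^2\varphi}{\lambda}\right\rangle=\frac B{A+\sqrt{A^2-B^2}}\le\frac BA\le1.\tag{3.7}
$$

Hence $W=0$, $w=0$ and constancy of $n$ are equivalent.

Group the atoms into antipodal pairs with weights $n_{i+}\ge n_{i-}\ge0$. Moving all the larger weights to $\varphi=0$ and all the smaller ones to $\varphi=\pi$ does not increase any term in (3.5). The total weights $n_\pm$ then contribute

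$$
\sum_\pm\left[\frac D4n_\pm^2-(z\pm Jw)n_\pm\right],\qquad z=\mu-Ur.
$$

Therefore $n_\pm=2(z\pm Jw)_+/D$, where $(\cdot)_+$ is the positive part. It remains to minimize

$$
\Omega[n]=\langle\Phi(n)\rangle+\frac U2r^2-\frac J2w^2-\mu r-\frac1D\sum_\pm(z\pm Jw)_+^2.\tag{3.8}
$$

We write $\Omega[r]$ when $n$ is the constant $r$.

The main tool for this minimization is that the fourth-order Landau expansion is a *global* lower bound:

$$
\langle\Phi(n)\rangle\ge\Phi(r)+yw^2+\frac14y^2(1+y)w^4,\qquad y=\Phi''(r)=\frac1{e^r-1}.\tag{3.9}
$$

To prove it we use Szegő's factorization [14]. Let $w_l=\langle ne^{-il\varphi}\rangle$, with the origin of $\varphi$ chosen so that $w_1=w$. For each integer $k\ge1$, the function $\exp[-k(r/2+\sum_{l\ge1}w_l\xi^l)]$ is bounded and analytic for $|\xi|<1$. Its squared modulus on the unit circle is $e^{-kn}$. Keeping three terms in Parseval's identity gives

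$$
\langle e^{-kn}\rangle\ge e^{-kr}\left[1+k^2w^2+k^2|kw^2/2-w_2|^2\right].\tag{3.10}
$$

Divide by $k^2$, sum over $k$, and minimize over $w_2$. The weights $e^{-kr}$ have sum $y$, and after normalization they give $k$ the variance $y(1+y)$. This proves (3.9).

Taylor expansion shows that (3.9) is attained up to $O(w^6)$ by

$$
n=r+2w\cos\varphi+(1+y)w^2\cos2\varphi.\tag{3.11}
$$

We need two further inequalities. Since $\sum_\pm(z\pm Jw)_+^2\le2z_+^2+2J^2w^2$,

$$
\Omega[n]-\Omega[r]\ge\left(y-\frac J2-\frac{2J^2}D\right)w^2.\tag{3.12}
$$

Next, put $n_0=n_++n_-$. Since $f\ge D$, the interaction energy is at least $D(r^2/2+rn_0+n_0^2/8)$. For $\mu\ge0$, comparison with $\Omega[0]=-2\mu^2/D$ shows that every minimizer obeys

$$
\frac D8\left(\bar\rho-\frac{4\mu}D\right)^2+\frac{3D}8r\bar\rho\le-\Phi(r)\le\frac{\pi^2}6.\tag{3.13}
$$

### C. Solution of the variational problem

Define

$$
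j=\frac J2=\frac{|\tilde g_\perp|}4,\qquad r_c=\ln(1+1/j),\qquad\mu_c=Ur_c-\ln(1+j).\tag{3.14}
$$

Then $\Phi''(r_c)=j$ and $\mu_c=Ur_c+\Phi'(r_c)$.

**(i) Ferromagnet without condensate.** *If $\mu_c<0$, then for $\mu_c<\mu<0$ every minimizer is magnetized and has no condensate.*

For $\mu<0$ we have $z+Jw<0$, so $n_\pm=0$. A non-magnetic minimizer would be a constant with $Ur+\Phi'(r)=\mu>\mu_c$. This implies $y<j$, and the deformation (3.11) would then lower $\Omega$.

The condition $\mu_c<0$ holds, for example, at $\tilde g_\parallel=42$, $\tilde g_\perp=-40$. It holds at any fixed ratio $\tilde g_\parallel/|\tilde g_\perp|>1$ once the couplings are large.

**(ii) Critical temperature and order parameter.** *If $\mu_c<0$ and $\tilde g_\parallel\ge2|\tilde g_\perp|$, the gas at density $\rho$ is non-magnetic for $T\ge T_c$, where*

$$
T_c=\frac{\rho}{\nu_0\ln(1+4/|\tilde g_\perp|)}.\tag{3.15}
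$$

*The transition is continuous, and as $T$ approaches $T_c$ from below,*

$$
M\sim\frac{\rho}{\sqrt{\tfrac12|\tilde g_\perp|\ln(1+4/|\tilde g_\perp|)}}\sqrt{\frac{T_c-T}{T_c}}.\tag{3.16}
$$

The hypotheses give $U\ge6j$ and $\ln(1+j)>6j\ln(1+1/j)$, which forces $j>63$. Put $t=r-r_c$. At $\mu=\mu_c$, the convexity of $\Phi$ and (3.9) imply for any minimizer

$$
\Omega[n]-\Omega[r_c]\ge3jt^2-(j-y)w^2+\frac14y^2(1+y)w^4.\tag{3.17}
$$

The right-hand side is positive unless $t=w=0$, as three cases show.

For $t\le0$ this is clear, because $y\ge j$.

For $0<t\le1/j$ we have $r\le2/j$. Minimizing over $w$, the last two terms are at least

$$
-\frac{(j-y)^2}{y^2(1+y)}=-(1+j)^2(e^t-1)^2(1-e^{-r})\ge-2j(1+1/j)^2e^{2/j}t^2>-3jt^2.
$$

For $t>1/j$ we have $w\le r\le2t$. The bound $|\Phi'''(n)|\le n^{-2}$ gives $j-y\le t/(rr_c)$. Since $r_c\ge1/(1+j)$, it follows that $(j-y)w^2\le2(1+j)t^2<3jt^2$.

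The constant $r_c$ is thus the unique minimizer at $\mu_c$. For $\mu<\mu_c$, convexity of the pressure gives $r\le r_c$, and (3.9) then gives $w=0$.

As $\mu$ decreases to $\mu_c$, compactness forces $(t,w)\to0$. By (3.9) and (3.11), the minimum of $\Omega$ at given small $t$ and $X=w^2$ is

$$
\Omega[r_c]-(\mu-\mu_c)t+\frac{U-j-2}2t^2+(1+j)\left(t-\frac{jX}2\right)^2+O\big((|t|+X)^3\big).\tag{3.18}
$$

The quadratic form is positive definite. Hence $t\sim(\mu-\mu_c)/(U-j-2)$ and $w^2\sim2t/j$. With $r=\rho/\nu_0T$ and $M/\rho=w/2r$ we obtain (3.15) and (3.16).

Equation (3.15) is the Hartree-Fock formula of Ref. [4], which is therefore exact in this range. In (3.16), the factor $|\tilde g_\perp|/2$ replaces their $8+3|\tilde g_\perp|/2$. Equation (3.18) also shows that a continuous ferromagnetic transition out of the normal gas requires $U\ge j+2$, that is, $\tilde g_\parallel\ge2+3|\tilde g_\perp|/4$.

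**(iii) Weak attraction.** *If $|\tilde g_\perp|\le1/20$, then $M=0$ for every $\mu$ and every $\tilde g_\parallel>|\tilde g_\perp|$.*

Suppose that a minimizer has $w>0$. We first note that $z\ge-J$. If there is a condensate, this follows from $z+Jw>0$ and $w\le1$. Otherwise $z=-A$ and $B=Jw$, so (3.7) gives $A\le J$.

Put $\eta=J/U<1$ and $c=e^{-r}$, and compare $n$ with the constants $r\pm\eta w$. The condensate terms cancel, leaving

$$
0\ge\Omega[n]-\frac12\sum_\pm\Omega[r\pm\eta w]
=\sum_{k\ge1}\frac{c^k}{k^2}\left[\langle e^{-k(n-r)}\rangle-\cosh(k\eta w)\right]-\frac J2(1+\eta)w^2.
$$

Jensen's inequality with the weights $1\pm\cos\varphi$ gives $\langle e^{-k(n-r)}\rangle\ge\cosh(kw)$, so every bracket is non-negative. By (3.10) and $w\le1$, the first bracket is at least $(1-0.55\eta^2)w^2$. Therefore

$$
c\le\frac{J(1+\eta)}{2(1-0.55\eta^2)}\le\min\left\{\frac1{18},\frac{U^2}{4D}\right\}.\tag{3.19}
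$$

Here we used $J\le1/40$ and the fact that $1-2\eta-0.55\eta^2+2\eta^3>0$ on $[0,1]$.

In particular $r>2$. From ${\rm Li}_2(x)\le x+x^2/[4(1-x)]$ at $x=e^2c$ we obtain $\Phi(r-2)-\Phi(r)\le8c\le2U^2/D$. Using $w\le1$ once more,

$$
\Omega[r-2]-\Omega[n]\le\frac{2U^2}D+2U+2z+\frac J2-\frac{2(z+2U)^2-(z+J)^2-(z-J)_+^2}D.
$$

The right-hand side decreases with $z$ for $z\ge-J$. At $z=-J$ it equals $-2U-2D-3J/2<0$. This contradicts minimality.

The mean-field instability at $r=r_c$ is thus preempted by a stripe condensate, a state which the decoupling of Ref. [4] excludes.

**(iv) Low temperatures.** *For any couplings with $-\tilde g_\parallel<\tilde g_\perp<0$, if $\rho/\nu_0T$ is sufficiently large, then $M=0$ and $n_+=n_->0$.*

Large $\rho/\nu_0T$ corresponds to large $\mu$. By (3.13), $\bar\rho\to\infty$ and $r\to0$ as $\mu\to\infty$. Then $y\to\infty$, and (3.12) gives $w=0$.

**(v) Threshold at strong repulsion.** *Let $\varepsilon>0$, and let $\tilde g_\parallel$ be sufficiently large.*

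- *If $|\tilde g_\perp|\le(2-\varepsilon)\tilde g_\parallel/\ln\tilde g_\parallel$, then $M=0$ for every $\mu$.*
- *If $|\tilde g_\perp|\ge(2+\varepsilon)\tilde g_\parallel/\ln\tilde g_\parallel$, there is a ferromagnet without condensate in an interval of $\mu$ above $\mu_c$. If also $|\tilde g_\perp|\le\tilde g_\parallel/2$, the conclusions of (ii) hold.*

Write $G=\tilde g_\parallel$ and $L=\ln G$. If $|\tilde g_\perp|\ge5G/L$, then $\mu_c\le G/j-\ln j<0$, and (i) and (ii) apply. We may therefore assume $J=O(G/L)$, so that $U\sim D\sim G$ and $J^2/D=o(J)$.

For $\mu\ge0$ set $\mu=sL$ and $r=xL/G$. Since $-\Phi(r)\sim r\ln(1/r)$ for small $r$, Eq. (3.13) gives $x\le8/3+o(1)$. Moreover $-\Phi(r)=[x+o(1)]L^2/G$.

For $s>2$, the first term of (3.13) gives $\bar\rho>3L/G$. The second term then gives $x=o(1)$.

For $0\le s\le2$, Eq. (3.12) and $w\le r$ show that $r$ minimizes $\Omega[r]$ up to an error $O(L/G)$. Uniformly for bounded $x$,

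$$
\frac G{L^2}\,\Omega[r]\to\frac{x^2}2-(1+s)x-2(s-x)_+^2.\tag{3.20}
$$

The minimum lies at $x=1+s$ for $s<1$, at $x=0$ for $s>1$, and at both points for $s=1$. For $\mu<0$ the density is at most its value at $\mu=0$, where there is no condensate.

Thus $r\le[2+o(1)]L/G$ for every $\mu$, and so $y\ge[1-o(1)]G/2L$. If $|\tilde g_\perp|\le(2-\varepsilon)G/L$, Eq. (3.12) gives $w=0$.

If instead $|\tilde g_\perp|\ge(2+\varepsilon)G/L$, then $\mu_c<s_0L$ for a fixed $s_0\in(0,1)$. For $0\le s\le s_0$ we have $z+Jw=-L+o(L)$, so there is no condensate for $\mu\le s_0L$. The proofs of (i) and (ii) used $\mu_c<0$ only to exclude a condensate and to make $j$ large. They therefore apply here as well.

## IV. Summary and conclusions

We have proved that the low-density pressure of the momentum-shell Hamiltonian (2.2) is given by (3.4) for all couplings satisfying (2.3). For attractive $g_\perp$, the formula establishes the uncondensed ferromagnet proposed in Ref. [4] without a mean-field approximation. It also shows where that proposal fails at low density: weak attraction does not produce ferromagnetism, and the magnetization always disappears on further cooling. The last fact agrees with the striped ground state predicted in Refs. [8,9].

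The results have three limitations.

- They concern the shell model. We have not expressed its couplings in terms of scattering lengths, and the couplings for which we establish ferromagnetism are large. The constant $1/20$ in (iii) and the hypotheses of (ii) are not optimized.
- The couplings are fixed while $E_\Lambda/T\to\infty$. The regime $\tilde g_\parallel\ln(E_\Lambda/T)\ll1$, in which opposite momenta still scatter with the bare amplitude, is not covered.
- In the ferromagnetic phase the field is removed after the low-density limit. We have not proved long-range order at finite $\epsilon_0/T$.

## APPENDIX A: Trial states

We show that $\limsup(-p)\le\mathcal F[\sigma]$ for every $\sigma$.

It suffices to treat finitely many atoms together with a continuous density $n>0$. Indeed, we may keep finitely many atoms of a general $\sigma$, convolve the remainder with a narrow kernel, and add a small constant. This does not increase $\langle\Phi(n)\rangle$, because $\Phi$ is convex and decreasing. By (3.5), the other terms change arbitrarily little.

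We apply the Gibbs variational principle to a Gaussian state built in three steps.

1. Modes with $\epsilon_{\mathbf k}\le\sqrt\kappa$ are thermal, with occupation $1/(e^{\epsilon_{\mathbf k}+\lambda(\varphi_{\mathbf k})}-1)$ and $\lambda=-\ln(1-e^{-n})$. As $\kappa\to\infty$ their angular density tends to $n$. Their kinetic energy minus entropy, divided by $\nu_0V$, tends to $\langle\Phi(n)\rangle$.

2. For each atom, a mode $\mathbf k_i$ approaching the ring at angle $\varphi_i$ is displaced by $\sqrt{\nu_0Vn_i}$. Antipodal atoms are given exactly opposite momenta.

3. Pairs $\pm\mathbf k$ with $\sqrt\kappa<\epsilon_{\mathbf k}\le\kappa$ are in a squeezed vacuum in which $a_{\mathbf k}a_{-\mathbf k}$ has the expectation value

$$
s_{\mathbf k}=-\frac{2}{\epsilon_{\mathbf k}\ln\sqrt\kappa}\sum_{\{i,i'\}}\sqrt{n_in_{i'}}\left[1+e^{2i(\varphi_i-\varphi_{\mathbf k})}\right].\tag{A1}
$$

The squeezed modes have occupation at most $|s_{\mathbf k}|^2$. In units of $\nu_0V$, their kinetic energy is $O(1/\ln\kappa)$ and their particle number is $O(\kappa^{-1/2})$.

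Two chords of a circle with the same midpoint coincide unless they are diameters. For large $V$, momentum conservation among the $\mathbf k_i$ therefore allows only direct terms, exchange terms and terms of zero total momentum. Wick's theorem produces the same three types for the remaining contributions.

In units of $\nu_0V$, the direct and exchange terms give $\frac12\iint f\,d\sigma\,d\sigma'$. The terms of zero total momentum give $\tilde g_\parallel(|C_0|^2+|C_2|^2)/8$, where $C_l$ is the expectation value of $(\nu_0V)^{-1}\sum_{\mathbf k}e^{il\varphi_{\mathbf k}}a_{\mathbf k}a_{-\mathbf k}$. The choice (A1) makes $C_0$ and $C_2$ vanish as $V\to\infty$.

Some terms with four condensate amplitudes belong to two types and have been counted twice. For four equal momenta we must subtract $f(0)\sum_in_i^2/4$. For direct and exchange scattering of opposite momenta we must subtract $f(\pi)\sum_{\{i,i'\}}n_in_{i'}$. The result is (3.5), which proves the bound.

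## APPENDIX B: Interactions in the momentum shell

In Appendices B and C, $\kappa$ is fixed and $\mathbb E$ denotes expectation in the exact Gibbs state. This state is translationally invariant, and we denote its entropy by $S$. Let $K=\sum_{\mathbf k}\epsilon_{\mathbf k}a^\dagger_{\mathbf k}a_{\mathbf k}$.

Constants may depend on $\kappa$, $\mu$, $h$, the couplings and the function $F$ chosen below, but not on $V$ or $R$. The limit $V\to\infty$ is taken first. The symbol $o_R$ denotes a quantity that then vanishes as $R\to\infty$.

**A priori bounds.** Put $u=\sqrt2\psi_\uparrow$. All field commutators are $O(\nu_0)$, so removing the normal ordering in (2.2) costs at most $C\mathcal N$. If $g_\perp\ge0$ we drop its term, and otherwise we use $\rho_\uparrow\rho_\downarrow+\rho_\downarrow\rho_\uparrow\le\rho_\uparrow^2+\rho_\downarrow^2$. By (2.3),

$$
\mathcal H_{\rm int}\ge\frac{c_1}{\nu_0}\int(u^\dagger u)^2-C\mathcal N,\qquad c_1>0.
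$$

Comparison with the vacuum gives $\mathbb E[\mathcal H-\mu\mathcal N]-S\le0$. The variational principle for the ideal gas gives $\mathbb E[K+\mathcal N]-S\ge-C\nu_0V$. Since $(\mathbb E\mathcal N)^2\le V\,\mathbb E\int(u^\dagger u)^2$, we conclude that

$$
\mathbb E\mathcal N=O(\nu_0V),\qquad\mathbb E\int u^2u^{\dagger2}=O(\nu_0^2V).\tag{B1}
$$

Let $u_{\rm cl}$ be the classical field distributed according to the coherent-state (Husimi) function of the Gibbs state. The second bound says that the mean of $\|u_{\rm cl}\|_4^4$ is $O(\nu_0^2V)$.

**Kinematics.** For a smooth function $v(\varphi,\varphi')$ define the pair operators

$$
P_{\mathbf Q}[v]=V^{-1/2}\sum_{\mathbf k+\mathbf k'=\mathbf Q}v(\varphi_{\mathbf k},\varphi_{\mathbf k'})a_{\mathbf k}a_{\mathbf k'},\qquad P=P[1].
$$

For a family $X_{\mathbf Q}$ of pair annihilation operators put $\|X\|^2=(\nu_0^2V)^{-1}\sum_{\mathbf Q}\mathbb E[X_{\mathbf Q}^\dagger X_{\mathbf Q}]$. Such operators satisfy $X^\dagger X\le XX^\dagger$. We may therefore bound $\|X\|$ by substituting $u_{\rm cl}$ for $u$ and using Parseval's identity and Hölder's inequality.

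We need two facts about Fourier multipliers acting on $u_{\rm cl}$.

First, $e^{il\varphi_{\mathbf k}}$ acts by convolution with a kernel whose $L^1$ norm is independent of $R$ and polynomially bounded in $l$. This follows by inserting a smooth cutoff in $\mathbf k/R$ around the unit ring. Expanding $v$ in a Fourier series, we see that $\|P[v]\|$ is bounded, uniformly in $R$, by finitely many derivatives of $v$.

Second, $e^{\pm i\varphi_{\mathbf k}}-(k_x\pm ik_y)/R$ acts by convolution with a kernel $\mathcal K$ of small $L^1$ norm. After insertion of a smooth cutoff of fixed width around the shell, this multiplier and its first two derivatives are $O(1/R)$ on a set of volume $O(R)$. Hence

$$
\|\mathcal K\|_1\le C\|(1+|\mathbf x|^2)\mathcal K\|_2=O(R^{-1/2}).
$$

Write $\xi=e^{i\varphi}$, $\xi'=e^{i\varphi'}$ and $q=(Q_x+iQ_y)/R$. For every trigonometric polynomial $v$ these facts give

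$$
\|P[(\xi+\xi')v]-qP[v]\|=o_R,\qquad\|P[(\bar\xi+\bar\xi')v]-\bar qP[v]\|=o_R.\tag{B2}
$$

Fix $q_0>0$, and let $\|\cdot\|_>$ be the seminorm restricted to $|q|\ge q_0$. For such $q$, the equation $\xi+\xi'=q$ fixes the two angles up to interchange. Values $|q|>2$ exceed $2$ only by $O(1/R)$ and are replaced by $2q/|q|$. Let $v_{\mathbf Q}$ be the value of a symmetric function $v$ at these angles. Then

$$
\|P[v]-v_{\mathbf Q}P\|_>=o_R\quad\text{for every smooth symmetric }v.\tag{B3}
$$

Indeed, $\xi\xi'(\bar\xi+\bar\xi')=\xi+\xi'$, so by (B2) multiplication by $(\xi\xi')^{\pm1}$ acts as $(q/\bar q)^{\pm1}$. Together with $\xi+\xi'$, these generate all symmetric trigonometric polynomials. The general case follows by approximation. The same geometric fact underlies the $L^4$ estimates of Fefferman and Córdoba [15].

The interaction energy is exactly

$$
\frac{\mathbb E\mathcal H_{\rm int}}{\nu_0V}=\frac{\tilde g_\parallel}8\left(\|P\|^2+\|P[\xi\xi']\|^2\right)+\frac{\tilde g_\perp}{16}\|P[\xi+\xi']\|^2.
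$$

If $|\tilde g_\perp|q_0^2\le2\tilde g_\parallel$, Eq. (B2) shows that the part with $|q|<q_0$ is non-negative up to $o_R$. Since $f_{\mathbf Q}=\tilde g_\parallel+\tilde g_\perp|q|^2/4$, Eq. (B3) gives

$$
\frac{\mathbb E\mathcal H_{\rm int}}{\nu_0V}\ge\frac14\big\|f_{\mathbf Q}^{1/2}P\big\|_>^2-o_R.\tag{B4}
$$

**Sectors.** Fix an even continuous function $F$ with $0\le F\le f_*$ and $F(0)>0$. For now assume that

$$
F(\varphi)=F(0)(1-|\varphi|)_++F_2(\varphi),\qquad|\varphi|\le\pi,\tag{B5}
$$

where $F_2$ vanishes near $0$ and near $\pi$.

Choose $O(1/\delta)$ smooth functions $\chi_\alpha\ge0$ with $\sum_\alpha\chi_\alpha^2=1$, supported on arcs of length $\delta$ around angles $\varphi_\alpha$. Let $u_\alpha$ be the field $u$ with the multiplier $\chi_\alpha(\varphi_{\mathbf k})$ inserted. Put $\hat n_\alpha=u_\alpha^\dagger u_\alpha$ and $F_{\alpha\beta}=F(\varphi_\alpha-\varphi_\beta)$. We claim that

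$$
\frac{\mathbb E\mathcal H_{\rm int}}{\nu_0V}\ge\frac1{2\nu_0^2V}\sum_{\alpha\beta}F_{\alpha\beta}\,\mathbb E\int:\!\hat n_\alpha\hat n_\beta\!:\;-\,o_\delta-o_R,\tag{B6}
$$

where $o_\delta\to0$ as $\delta\to0$, uniformly in $R$.

Since $F$ vanishes near $\pi$, only $|q|\ge q_0$ contributes on the right when $q_0$ and $\delta$ are small. By (B3), the first term there equals $\|b_{\mathbf Q}^{1/2}P\|_>^2+o_R$, with

$$
b(\varphi,\varphi')=\frac14\sum_{\alpha\beta}F_{\alpha\beta}\left[\chi_\alpha^2(\varphi)\chi_\beta^2(\varphi')+\chi_\alpha(\varphi)\chi_\alpha(\varphi')\chi_\beta(\varphi)\chi_\beta(\varphi')\right].
$$

The first part is $F(\varphi-\varphi')/4+o_\delta$. The second vanishes unless $|\varphi-\varphi'|\le\delta$, and is then at most $F(0)/4+o_\delta$. Because $F\le f$ and $2F(0)\le f(0)$, we obtain $b\le f/4+o_\delta$. Equations (B1) and (B4) now give (B6).

**Cells.** Divide the box into cubes $c$ of side $\ell$, and let $N_{\alpha c}=\int_c\hat n_\alpha$. By translational invariance,

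$$
\mathbb E\int:\!\hat n_\alpha\hat n_\beta\!:-\,\frac1{\ell^3}\sum_c\mathbb E:\!N_{\alpha c}N_{\beta c}\!:\;=\frac1V\sum_{\mathbf p}\gamma_{\mathbf p}\,\mathbb E:\!\hat n_\alpha(\mathbf p)^\dagger\hat n_\beta(\mathbf p)\!:.\tag{B7}
$$

Here $\hat n_\alpha(\mathbf p)=\int e^{-i\mathbf p\cdot\mathbf x}\hat n_\alpha$ and $\gamma_{\mathbf p}=1-\prod_i{\rm sinc}^2(p_i\ell/2)$, so that $0\le\gamma_{\mathbf p}\le\min(1,\ell^2|\mathbf p|^2)$. We sum (B7) against the two parts of (B5) separately.

The function $(1-|\varphi|)_+$ is positive definite, so its contribution would be non-negative without normal ordering. The commutator term involves only pairs of modes within an angle $\delta$ of each other. It is therefore $O(\delta\nu_0\,\mathbb E\mathcal N)=O(\delta\nu_0^2V)$.

For small $\delta$, the function $F_2$ couples only disjoint sectors, where normal ordering is immaterial. Their relative angle stays away from $0$ and $\pi$.

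Suppose that $\mathbf p=\mathbf k'-\mathbf k$ with both momenta in one sector. Then $|p_z|\le2\sqrt\kappa$ and $|\mathbf p\cdot\mathbf e|\le2\sqrt\kappa$, where the unit vector $\mathbf e$ bisects $\mathbf k_\perp$ and $\mathbf k'_\perp$. For two sectors coupled by $F_2$, these conditions force $|\mathbf p|\le C$. By (B1), the first multiplier bound and the Cauchy-Schwarz inequality, the contribution of $F_2$ is at most $C_\delta\ell^2\nu_0^2V$ in absolute value.

Altogether,

$$
\frac{\mathbb E\mathcal H_{\rm int}}{\nu_0V}\ge\frac1{2\nu_0^2\ell^3V}\sum_{c,\alpha,\beta}F_{\alpha\beta}\,\mathbb E:\!N_{\alpha c}N_{\beta c}\!:\;-\,o_\delta-C_\delta\ell^2-o_R.\tag{B8}
$$

## APPENDIX C: Entropy of the sector densities

The map $I:\psi\mapsto(\chi_\alpha\psi)_\alpha$ is an isometry from the one-particle space of the shell into $\bigoplus_\alpha L^2({\rm box})$. In the enlarged Fock space, $N_{\alpha c}$ counts the particles of species $\alpha$ in cell $c$. These operators commute, and normal-ordered expectation values are unchanged by the embedding. Removing the normal ordering in (B8) now costs only $O(1/\nu_0\ell^3)=o_R$.

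Let $\Pi(N)$ be the joint distribution of the $N_{\alpha c}$ in the Gibbs state. Let $\Pi_0(N)$ be the corresponding weight for the unnormalized operator $e^{-K}$. Relative entropy does not increase under a measurement [16], so

$$
\mathbb EK-S\ge\sum_N\Pi(N)\ln\frac{\Pi(N)}{\Pi_0(N)}.\tag{C1}
$$

One may apply this to the trace-class operator $e^{-K-\mathcal N}$, since the shift by $\mathcal N$ cancels on the two sides.

A non-negative integer variable of mean $\bar N$ has entropy at most $1+\ln(1+\bar N)$. There are $O(V/\delta\ell^3)$ variables, each of mean $O(\nu_0\ell^3)$. Hence $\sum_N\Pi\ln\Pi\ge-o_R\,\nu_0V$.

For any numbers $\lambda_{\alpha c}>0$, the generating function of the ideal gas gives

$$
\ln\Pi_0(N)\le\sum_{\alpha c}\lambda_{\alpha c}N_{\alpha c}+\sum_{s\ge1}\frac1s{\rm Tr}(\mathsf A\mathsf B)^s.
$$

Here $\mathsf A=Ie^{-\epsilon}I^\dagger$, and $\mathsf B$ multiplies species $\alpha$ in cell $c$ by $e^{-\lambda_{\alpha c}}$.

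For positive operators and integer $s\ge1$, the Lieb-Thirring inequality [17] states that ${\rm Tr}(\mathsf A\mathsf B)^s\le{\rm Tr}\,\mathsf A^s\mathsf B^s$. The last sum is therefore at most

$$
-\frac{\ell^3}V\sum_{\alpha c}\sum_{\mathbf k}\chi_\alpha^2(\varphi_{\mathbf k})\ln\left(1-e^{-\epsilon_{\mathbf k}-\lambda_{\alpha c}}\right)\le\nu_0\ell^3\sum_{\alpha c}\omega_\alpha{\rm Li}_2(e^{-\lambda_{\alpha c}})+o(V),
$$

where $\omega_\alpha=\langle\chi_\alpha^2\rangle$. The error is uniform for $\lambda_{\alpha c}\ge\delta$.

Put $x_{\alpha c}=N_{\alpha c}/\nu_0\ell^3$. For each outcome $N$, choose $\lambda_{\alpha c}$ to be $\delta$ plus the maximizer in (3.1) for $n=x_{\alpha c}/\omega_\alpha$, with $\lambda_{\alpha c}\to\infty$ if $x_{\alpha c}=0$. Then

$$
-\ln\Pi_0(N)\ge\nu_0\ell^3\sum_{\alpha c}\left[\omega_\alpha\Phi(x_{\alpha c}/\omega_\alpha)-\delta x_{\alpha c}\right]-o(V).\tag{C2}
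$$

By (B1), the term proportional to $\delta$ contributes $O(\delta)$ to the pressure. So does replacing $\cos\varphi_{\mathbf k}$ by $\cos\varphi_\alpha$ in the field term. Combining (B8), (C1) and (C2), and minimizing in each cell separately, we find

$$
-p\ge\min_{x_\alpha\ge0}\Big[\sum_\alpha\omega_\alpha\Phi\Big(\frac{x_\alpha}{\omega_\alpha}\Big)+\frac12\sum_{\alpha\beta}F_{\alpha\beta}x_\alpha x_\beta-\sum_\alpha(\mu+h\cos\varphi_\alpha)x_\alpha\Big]-o_\delta-C_\delta\ell^2-o_R.\tag{C3}
$$

Since $F\ge0$ and $F(0)>0$, the quadratic term is at least a fixed positive multiple of $(\sum_\alpha x_\alpha)^2$. The minimizing total mass is thus bounded uniformly in $\delta$.

Set $n=\sum_\alpha\chi_\alpha^2x_\alpha/\omega_\alpha$. By convexity of $\Phi$, the bracket in (C3) is at least $\mathcal F_F[n]-o_\delta$, where $\mathcal F_F$ denotes (3.3) with $F$ in place of $f_*$. Taking $R\to\infty$, $\ell\to0$ and $\delta\to0$, in this order, we obtain

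$$
\liminf(-p)\ge\inf\mathcal F_F.\tag{C4}
$$

It remains to pass from $F$ to $f_*$. The mass bound makes $\inf\mathcal F_F$ continuous under uniform changes of $F$. The special form (B5) can therefore be dropped by approximation. Since $f_*$ is lower semicontinuous, we may choose continuous functions $F$ increasing to $f_*$, and then $\mathcal F_F$ increases to $\mathcal F$.

Each $\mathcal F_F$ is weakly lower semicontinuous, because $\langle\Phi(n)\rangle$ is the supremum of $-\int\lambda\,d\sigma-\langle{\rm Li}_2(e^{-\lambda})\rangle$ over continuous $\lambda>0$. The sublevel sets are nested and compact. Hence $\min\mathcal F_F$ increases to $\min\mathcal F$, and this minimum is attained.

Thus $\liminf(-p)\ge\min\mathcal F$ for every $\kappa$. Together with Appendix A, this proves (3.4).

## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

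[2] T. D. Stanescu, B. Anderson, and V. Galitski, Phys. Rev. A **78**, 023616 (2008).

[3] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

[4] K. Riedl, C. Drukier, P. Zalom, and P. Kopietz, arXiv:1304.5103.

[5] J. Radić, S. S. Natu, and V. Galitski, arXiv:1409.1242.

[6] Z.-Q. Yu, arXiv:1304.2690.

[7] T. Ozawa and G. Baym, Phys. Rev. Lett. **110**, 085304 (2013).

[8] S. Gopalakrishnan, A. Lamacraft, and P. M. Goldbart, Phys. Rev. A **84**, 061604(R) (2011).

[9] T. Ozawa and G. Baym, Phys. Rev. A **84**, 043622 (2011); **85**, 013612 (2012).

[10] S. A. Brazovskii, Sov. Phys. JETP **41**, 85 (1975).

[11] R. Shankar, Rev. Mod. Phys. **66**, 129 (1994).

[12] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).

[13] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008).

[14] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958).

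[15] C. Fefferman, Israel J. Math. **15**, 44 (1973); A. Córdoba, Amer. J. Math. **99**, 1 (1977).

[16] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

[17] E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
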